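\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\supp}{supp}

\title{Infinitely many sign-changing solutions for the\\
Brezis--Nirenberg problem on Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the critical subelliptic Dirichlet problem
\[
-\triangle_X u=\lambda|u|^{q-2}u+|u|^{2^*-2}u,\qquad u\in H^1_{X,0}(\Omega),
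\]
where $\Omega$ is a bounded $C^3$ domain in a Carnot group of homogeneous dimension $Q$, and $2^*=\frac{2Q}{Q-2}$. For $q=2$ and $Q\ge7$ we prove that there are infinitely many sign-changing solutions for every $\lambda>0$. The step of the group is arbitrary, and nothing is assumed about symmetry or about the characteristic set of $\partial\Omega$. The same holds on every Carnot group with $Q\ge3$ when $2\le q<2^*$ and $q>2^*-1$. Morse index estimates and the Cwikel--Lieb--Rozenblum inequality give energy bounds for sign-changing solutions of subcritical problems that are uniform up to the critical exponent. To pass to the limit we prove a compactness theorem. It rests on a local Pohozaev inequality that requires no smoothness of the solution at the boundary.
\end{abstract}

\section{Introduction and main results}

Let $\G=(\R^n,\cdot)$ be a Carnot group of step $s$ and homogeneous dimension $Q\ge3$. Let $X=(X_1,\dots,X_m)$ be a basis of the first layer of its Lie algebra of left-invariant vector fields, and let $\triangle_X=\sum_{i=1}^mX_i^2$. This paper concerns the problem
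\begin{equation}\label{P}
\begin{cases}
-\triangle_Xu=\lambda|u|^{q-2}u+|u|^{2^*-2}u&\text{in }\Omega,\\
u\in H^1_{X,0}(\Omega),
\end{cases}
\end{equation}
where $\Omega\subset\G$ is a bounded connected open set, $\lambda>0$ and $2^*=\frac{2Q}{Q-2}$. Its energy functional is
\[
I(u)=\int_\Omega\Big(\frac12|Xu|^2-\frac\lambda q|u|^q-\frac1{2^*}|u|^{2^*}\Big)dx.
\]
We assume that
\[
2\le q<2^*\qquad\text{and}\qquad\kappa:=\frac{q(Q-2)-(Q+2)}2>0.\leqno(A)
\]
The last inequality means $q>2^*-1$. For $q=2$, which is the Brezis--Nirenberg problem, it means $Q\ge7$. The domain satisfies one of two conditions, where regularity is understood in the Euclidean sense:
\begin{itemize}
\item[$(B1)$] $\Omega$ is of class $C^3$;
\item[$(B2)$] $\Omega$ is a Lipschitz domain and $2\kappa>s-1$.
\end{itemize}

For the Laplacian and $q=2$, the study of \eqref{P} began with Brezis--Nirenberg \cite{BN}. Devillanova--Solimini \cite{DS} showed that on a smooth domain of dimension $n\ge7$, solutions of the nearby subcritical problems with bounded energy are uniformly bounded. They deduced that \eqref{P} has infinitely many solutions for each $\lambda>0$. Schechter--Zou \cite{SZ} combined this bound with Morse index estimates and obtained infinitely many sign-changing solutions.

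Much less is known on non-abelian groups. Positive solutions were found by Citti \cite{Ci} on the Heisenberg group and by Loiudice \cite{Lo} on general Carnot groups. Bifurcation from eigenvalues yields finitely many solutions; see Ghosh--Kumar \cite{GK}, who treat fractional sub-Laplacians, and the references there. A recent account of the literature is given in \cite{KM}. On the Heisenberg group, Palatucci--Piccinini--Temperini \cite{PPT} proved a global compactness theorem, and Qiang--Tang--Zhang--Zhou \cite{QTZZ} proved interior a priori bounds for nonnegative solutions. As far as we know, the following question has remained open on every non-abelian group: \emph{does the Brezis--Nirenberg problem have infinitely many solutions on a general smooth bounded domain?} We answer it affirmatively whenever $Q\ge7$.

Our starting point is the work of Chen--Chen--Li--Liao \cite{CCLL} on subcritical subelliptic equations with a non-symmetric perturbation. For a nonlinearity of order $p<2^*$ they bound the $k$-th sign-changing min-max value from below in two ways. On a Carnot group, the bound that uses the Dirichlet eigenvalues $\lambda_k$ has order $\lambda_k^{p/(p-2)-Q/2}$, and it becomes trivial as $p\to2^*$. The other bound combines a lower estimate of the augmented Morse index with the Cwikel--Lieb--Rozenblum inequality, following a method that goes back to \cite{BL,Ta,RTZ}. It has order $k^{2p/(Q(p-2))}$, and this exponent tends to $1$. We use this second idea, with constants independent of $p$, to obtain sign-changing solutions of the subcritical problems with energy comparable to $k$.

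The main difficulty is to let $p\to2^*$. The argument of \cite{DS} uses a local Pohozaev identity up to the boundary, and on a Carnot group it meets three obstacles. First, solutions need not be smooth at characteristic points, even when $\partial\Omega$ is smooth \cite{Je}. The Pohozaev identities of \cite{GL,GV} therefore need additional hypotheses on the solution or on the domain. Second, the generator of the dilations has order $s$ with respect to $X$, so the energy does not control the error produced by a cut-off. Third, blow-ups of $\Omega$ at boundary points need not be half-spaces, and for $s\ge3$ they need not even be Lipschitz domains. Already on the Heisenberg group, few nonexistence results are available on such limit sets (see \cite[Section 1.1]{PPT}).

We replace the identity by an inequality. It comes from comparing a solution with its image under a one-parameter group of dilations and left translations that locally pushes $\Omega$ into itself. The same comparison shows that the solution has slightly more than half a derivative along this group, which is enough to control the cut-off. No classification of bubbles is needed. Our results are as follows.

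\begin{theorem}\label{thm1}
Let $\G$ be a Carnot group with $Q\ge7$, and let $\Omega\subset\G$ be a bounded domain of class $C^3$. For every $\lambda>0$, the problem
\[
-\triangle_Xu=\lambda u+|u|^{2^*-2}u,\qquad u\in H^1_{X,0}(\Omega),
\]
has a sequence of sign-changing weak solutions whose energies tend to $+\infty$. If $Q>s+5$, it suffices that $\Omega$ be a bounded Lipschitz domain.
\end{theorem}

This is a special case of the next theorem, in which $m^*$ denotes the augmented Morse index.

\begin{theorem}\label{thm2}
Assume $(A)$ and either $(B1)$ or $(B2)$, and let $\lambda>0$. There is $C>0$ such that for every integer $k\ge1$, problem \eqref{P} has a bounded sign-changing weak solution $u_k$ with
\[
C^{-1}k\le I(u_k)\le Ck\qquad\text{and}\qquad m^*(u_k)\ge k.
\]
\end{theorem}

To state the compactness theorem, fix $p_0\in(q,2^*)$ and consider, for $p\in[p_0,2^*]$,
\begin{equation}\label{Pp}
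-\triangle_Xu=f_p(u):=\lambda|u|^{q-2}u+|u|^{p-2}u,\qquad u\in H^1_{X,0}(\Omega).
\end{equation}

\begin{theorem}\label{thm3}
Under the hypotheses of Theorem \ref{thm2}, let $E>0$. The weak solutions of \eqref{Pp} with $p\in[p_0,2^*]$ and $\|Xu\|_{L^2}\le E$ form a bounded subset of $L^\infty(\Omega)$ and a compact subset of $H^1_{X,0}(\Omega)$.
\end{theorem}

\begin{remark}
Theorem \ref{thm1} covers all non-abelian Carnot groups except four: $\HH^1$, $\HH^1\times\R$, $\HH^1\times\R^2$ and $\HH^2$, where $\HH^N$ is the Heisenberg group of dimension $2N+1$. On these four groups Theorem \ref{thm2} applies for $2^*-1<q<2^*$, but we do not settle the case $q=2$. The condition $Q>s+5$ holds for $\HH^N$ with $N\ge3$ and for every group with $Q\ge9$.
\end{remark}

\begin{remark}
For $\G=\R^n$, $n\ge7$, we recover the theorems of \cite{DS,SZ}, with Lipschitz boundary in place of smooth boundary. The condition $\kappa>0$ cannot be dropped from Theorem \ref{thm3}. Indeed, in a Euclidean ball of dimension $4$, $5$ or $6$ with $q=2$, compactness would produce radial sign-changing solutions for small $\lambda$, and there are none \cite{ABP}.
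\end{remark}

Section \ref{S2} collects known estimates. Section \ref{S3} contains the Pohozaev inequality and the geometric lemmas needed to apply it. Theorem \ref{thm3} is proved in Section \ref{S4}. In Section \ref{S5} we construct sign-changing subcritical solutions with large augmented Morse index, and in Section \ref{S6} we prove Theorems \ref{thm1} and \ref{thm2}. Section \ref{S7} compares $(B1)$ and $(B2)$ on two examples.

\medskip
\noindent\textbf{\emph{Notations.}} We write $\|\cdot\|_b$ for the $L^b$ norm, $u^+=\max\{u,0\}$ and $u^-=\min\{u,0\}$. Functions on a subset of $\G$ are extended by zero. The positive constants $c,C$ may change from line to line, and never depend on $p\in[p_0,2^*]$.

\section{Preliminaries}\label{S2}

\subsection{The framework of Carnot groups}

We refer to \cite{BLU} for background. We use exponential coordinates adapted to the stratification, with $X_i(0)=\partial_i$ for $i\le m$. The dilations are
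\[
\delta_r(x)=(r^{\sigma_1}x_1,\dots,r^{\sigma_n}x_n),\qquad1=\sigma_1\le\dots\le\sigma_n=s,\qquad Q=\sum_i\sigma_i,
\]
and their generator is $Z=\sum_i\sigma_ix_i\partial_i$. Let $Y_1,\dots,Y_n$ be the right-invariant vector fields with $Y_i(0)=\partial_i$. They generate the left translations. The Carnot--Carath\'eodory distance is $d$, its open balls are $B(x,r)$, and $B_r=B(0,r)$. Thus $B(x,r)=x\cdot\delta_r(B_1)$ has measure $|B_1|r^Q$.

For a bounded open set $D$, the space $H^1_{X,0}(D)$ is the completion of $C_0^\infty(D)$ in the norm $\|u\|=\|Xu\|_2$. We put $H=H^1_{X,0}(\Omega)$ and denote by $G$ the inverse of the Dirichlet operator $-\triangle_X$ on $\Omega$.

\begin{proposition}[see \cite{Fo,RS,BLU}]\label{known}
Let $D\subset\G$ be bounded and open.
\begin{itemize}
\item[(i)] $\|u\|_{2^*}\le C\|Xu\|_2$ on $H^1_{X,0}(D)$, with $C$ independent of $D$. The embedding into $L^b(D)$ is compact for $1\le b<2^*$.
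\item[(ii)] $\|u\|_{H^{1/s}(\R^n)}\le C_D\|Xu\|_2$ on $H^1_{X,0}(D)$.
\item[(iii)] $G$ preserves positivity, and $|Gh(x)|\le C\int_\Omega d(x,y)^{2-Q}|h(y)|\,dy$. Hence $G:L^a\to L^b$ is bounded for $1<a<\frac Q2$ and $\frac1b=\frac1a-\frac2Q$, and $G:L^a\to L^\infty$ is bounded for $a>\frac Q2$.
\end{itemize}
\end{proposition}

We use Moser's local estimate in the following form. As usual, the $L^1$ norm on the right is obtained from the $L^2$ norm by interpolation and iteration.

\begin{proposition}[see \cite{CDG}]\label{moser}
Let $v\ge0$ satisfy $v,|Xv|\in L^2(B_2)$ and $-\triangle_Xv\le Vv$ weakly in $B_2$, where $\|V\|_{L^t(B_2)}\le\Lambda$ and $t>\frac Q2$. Then $\|v\|_{L^\infty(B_1)}\le C(t,\Lambda)\|v\|_{L^1(B_2)}$.
\end{proposition}

\begin{proposition}[Cwikel--Lieb--Rozenblum inequality, see \cite{LS} and {\cite[Section 2]{CCLL}}]\label{CLR}
Let $0\le V\in L^t(\Omega)$ with $t>\frac Q2$. A subspace of $H$ on which $\int(|Xv|^2-Vv^2)\,dx\le0$ has dimension at most $C\int_\Omega V^{Q/2}dx$, with $C$ independent of $V$.
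\end{proposition}

The cited statement counts negative eigenvalues. The form above follows by applying it to $V+\eps$ and letting $\eps\to0$.

\subsection{The approximating problems}

Let $F_p(t)=\int_0^tf_p$ and $I_p(u)=\frac12\|u\|^2-\int_\Omega F_p(u)\,dx$, so that $I=I_{2^*}$. We have
\begin{equation}\label{growth}
0\le f_p'(t)\le C(1+|t|^{p-2})\le C(1+|t|^{2^*-2}).
\end{equation}
Hence $I_p\in C^2(H,\R)$, and its critical points are the weak solutions of \eqref{Pp}. The augmented Morse index $m^*(u)$ of a critical point is the largest dimension of a subspace on which the form $I_p''(u)$ is nonpositive. For every $u\in H$,
\begin{equation}\label{energy}
I_p(u)-\tfrac12I_p'(u)u\ge\Big(\frac12-\frac1{p_0}\Big)\|u\|_p^p,\qquad
\|u\|^2\le2I_p(u)+C(1+\|u\|_p^p).
\end{equation}
So critical values are nonnegative and Palais--Smale sequences are bounded. By Proposition \ref{known}(i), $I_p$ satisfies the Palais--Smale condition when $p<2^*$.

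\begin{lemma}\label{epsreg}
There is $\eps_1>0$ with the following property. If $u$ solves \eqref{Pp}, $x\in\G$, $0<r\le\eps_1$ and $\int_{B(x,4r)}|u|^{2^*}\le\eps_1$, then
\[
\|u\|_{L^\infty(B(x,r))}\le Cr^{-Q}\int_{B(x,2r)}|u|.
\]
\end{lemma}

\begin{proof}
Test \eqref{Pp} with $\varphi u(u^2+\eps^2)^{-1/2}$, where $0\le\varphi\in C_0^\infty(\G)$, and let $\eps\to0$. This gives $-\triangle_X|u|\le|f_p(u)|$ weakly in all of $\G$. Thus $v(z)=r^{(Q-2)/2}|u(x\cdot\delta_rz)|$ satisfies $-\triangle_Xv\le Vv$ with $V=C(r^2+v^{2^*-2})$, and $\|V\|_{L^{Q/2}(B_4)}$ is small with $\eps_1$.

We argue as in \cite{BK}. Let $\chi\in C_0^\infty(B_4)$ equal $1$ on $B_2$, and put $v_M=\min\{v,M\}$ and $w=\chi vv_M^{(2^*-2)/2}$. Testing with $\chi^2vv_M^{2^*-2}$ and using the Sobolev inequality, we get
\[
\|w\|_{2^*}^2\le C\int_{B_4}v^{2^*}+C\|V\|_{L^{Q/2}(B_4)}\|w\|_{2^*}^2.
\]
Absorb the last term and let $M\to\infty$. Then $v$ is bounded in $L^{(2^*)^2/2}(B_2)$, so $V$ is bounded in $L^t(B_2)$ with $t=2^*Q/4>Q/2$. Proposition \ref{moser} finishes the proof.
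\end{proof}

\section{A local Pohozaev inequality up to the boundary}\label{S3}

\subsection{Admissible vector fields}

Consider the vector fields
\begin{equation}\label{T}
T=\theta Z+\sum_{i=1}^nc_iY_i,\qquad0<\theta\le1,\quad|c_i|\le1.
\end{equation}
They are infinitesimal generators of the Lie group of maps $z\mapsto g\cdot\delta_rz$. The flow of $T$ therefore has the form $\Phi_t(z)=g_t\cdot\delta_{e^{\theta t}}z$. Fix $t_0\in(0,1]$ such that $\Phi_t(B_5)\subset B_6$ for $|t|\le t_0$ and all $T$ as in \eqref{T}.

\begin{definition}
The field $T$ is \emph{admissible} for an open set $D$ if $\Phi_t(D\cap B_5)\subset D$ for $0\le t\le t_0$. We call $\theta$ its \emph{rate}.
\end{definition}

Define
\[
S_tv=e^{-\theta tQ/2}\,v\circ\Phi_{-t},\qquad U_t=e^{\theta t}S_t.
\]
Then $S_t$ is a strongly continuous unitary group on $L^2(\G)$. Since $X$ is left-invariant and homogeneous of degree one,
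\begin{equation}\label{comm}
XU_tv=S_tXv.
\end{equation}
Write $S_t=e^{itL}$ with $L$ self-adjoint, and set $|v|_\alpha=\|(1+L^2)^{\alpha/2}v\|_2$. This norm measures $\alpha$ derivatives along $T$.

\begin{lemma}\label{norms}
Let $\gamma=\frac1{4s}$ and $0\le\tau\le1$. The following hold with constants independent of $T$.
\begin{itemize}
\item[(a)] For $0<t\le t_0$ and $\alpha\in\R$, we have $|S_tv-v|_\alpha+|U_tv-v|_\alpha\le Ct^\tau|v|_{\alpha+\tau}$. In particular,
\[
\Big|\int h\,(U_tv-v)\Big|\le Ct^\tau|h|_\alpha|v|_{\tau-\alpha}.
\]
\item[(b)] If $|v|_\alpha\le M$ and $|S_tv-v|_\alpha\le Mt^\tau$ for $0<t\le t_0$, then $|v|_{\alpha+\tau'}\le CM$ for each $\tau'<\tau$. The same is true with $U_t$ in place of $S_t$.
\item[(c)] Let $0\le\alpha<1$. If $\chi\in C_0^\infty(B_5)$, then $|\chi v|_\alpha\le C_\chi|v|_\alpha$. If $f:\R\to\R$ is $\Lambda$-Lipschitz and $f(0)=0$, then $|f(v)|_\alpha\le C\Lambda|v|_\alpha$.
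\item[(d)] If $w\in H^1_{X,0}(B_5)$ and $0\le\alpha\le\frac12$, then $|w|_{\alpha+\gamma}\le C|Xw|_\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from the spectral theorem, the bound $|e^{it\xi}-1|\le2|t\xi|^\tau$ and $e^{\theta t}-1\le Ct$. For $0<\alpha<1$ the spectral theorem also gives the equivalence
\begin{equation}\label{equiv}
|v|_\alpha^2\asymp\|v\|_2^2+\int_0^{t_0}\|S_tv-v\|_2^2\,\frac{dt}{t^{1+2\alpha}}.
\end{equation}
Here $S_tv$ may be replaced by $U_tv$ or by $v\circ\Phi_{-t}$, since these differ from it by $O(t)\|v\|_2$ in $L^2$. Part (b) is trivial if $\tau'\le0$. Otherwise apply \eqref{equiv}, with exponent $\tau'$, to $(1+L^2)^{\alpha/2}v$. Part (c) follows from \eqref{equiv} written with $v\circ\Phi_{-t}$, together with $\|\chi\circ\Phi_{-t}-\chi\|_\infty\le C_\chi t$.

For (d), multiplication by a fixed cut-off function equal to $1$ on $B_6$ is bounded on $L^2$. It is also bounded from $H^1(\R^n)$ into the domain of $L$, uniformly in $T$. Interpolation and Proposition \ref{known}(ii) give
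\[
|v|_{2\gamma}\le C\|v\|_{H^{2\gamma}(\R^n)}\le C\|Xv\|_2\qquad\text{for }v\in H^1_{X,0}(B_6).
\]
Apply this to $w$ and to $U_tw-w$. By \eqref{comm} and (a),
\[
|w|_{2\gamma}\le C|Xw|_\alpha,\qquad|U_tw-w|_{2\gamma}\le C\|S_tXw-Xw\|_2\le Ct^\alpha|Xw|_\alpha.
\]
Now use (b) with $\tau=\alpha$ and $\tau'=\alpha-\gamma$.
\end{proof}

\subsection{Regularity along the flow and the Pohozaev inequality}

In this subsection $D$ is any bounded open set and $T$ is admissible for $D$. Moreover $f\in C^1(\R)$, $f(0)=0$, $F(t)=\int_0^tf$, and $u\in H^1_{X,0}(D)\cap L^\infty$ is a weak solution of $-\triangle_Xu=f(u)$ in $D$.

For $\chi\in C_0^\infty(B_5)$, the function $w=\chi u$ belongs to $H^1_{X,0}(D\cap B_5)$ and solves
\begin{equation}\label{g}
-\triangle_Xw=g:=\chi f(u)-2X\chi\cdot Xu-u\triangle_X\chi\qquad\text{in }D.
\end{equation}
By admissibility, $U_tw-w\in H^1_{X,0}(D)$ for $0\le t\le t_0$, so it is a valid test function. Using \eqref{comm} and the unitarity of $S_t$, we obtain
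\begin{equation}\label{key}
\int g\,(U_tw-w)=\int Xw\cdot(S_tXw-Xw)=-\frac12\|S_tXw-Xw\|_2^2.
\end{equation}
We use this identity twice: first for regularity, in the spirit of Savar\'e's one-sided difference quotients on Lipschitz domains \cite{Sa}, and then for its sign.

\begin{lemma}\label{reg}
Let $O\subset B_5$ be open, and suppose that $|f'(t)|\le\Lambda$ for $|t|\le\|u\|_{L^\infty(O)}$. For $0\le\alpha<\frac12$ and $\chi\in C_0^\infty(O)$,
\begin{equation}\label{regest}
|\chi Xu|_\alpha+|\chi u|_{\alpha+\gamma}\le C\|u\|_{L^2(O)}.
\end{equation}
The constant depends only on $\G,X,O,\chi,\alpha,\Lambda$. In particular it is independent of $D$ and $T$.
\end{lemma}

\begin{proof}
Put $M=\|u\|_{L^2(O)}$. Let $(R_\alpha)$ be the statement that $|X(\chi u)|_\alpha\le C_\chi M$ for all $\chi\in C_0^\infty(O)$. It implies \eqref{regest}, by Lemma \ref{norms}(d) and the formula $\chi Xu=X(\chi u)-uX\chi$. Testing the equation with $\chi^2u$ gives $(R_0)$.

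Assume $(R_\alpha)$ for some $\alpha\in[0,\frac12)$, and let $w,g$ be as in \eqref{g}. Choose $\psi\in C_0^\infty(O)$ with $0\le\psi\le1$ and $\psi=1$ on $\supp\chi$. Then $\chi f(u)=\chi f(\psi u)$, so \eqref{regest} and Lemma \ref{norms}(c) give $|g|_\alpha\le CM$. Let $\tau=\min\{1,2\alpha+\gamma\}$. By \eqref{key} and Lemma \ref{norms}(a),
\[
\|S_tXw-Xw\|_2^2\le Ct^\tau|g|_\alpha|w|_{\alpha+\gamma}\le CM^2t^\tau,\qquad0<t\le t_0.
\]
Lemma \ref{norms}(b) yields $(R_{\alpha'})$ for every $\alpha'<\min\{\frac12,\alpha+\frac\gamma2\}$. Any exponent below $\frac12$ is reached in finitely many steps.
\end{proof}

\begin{proposition}[Local Pohozaev inequality]\label{poho}
Let $\mathcal A=B_5\setminus\overline{B_2}$. Suppose that $|f'(t)|\le\Lambda$ for $|t|\le\|u\|_{L^\infty(\mathcal A)}$, and that $\Pi(t):=QF(t)-\frac{Q-2}2tf(t)\ge0$ for all $t$. Then
\[
\theta\int_{B_2}\Pi(u)\le C\int_{\mathcal A}u^2,
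\]
where $\theta$ is the rate of $T$ and $C$ depends only on $\G$, $X$ and $\Lambda$.
\end{proposition}

\begin{proof}
Fix cut-off functions $\chi\in C_0^\infty(B_4)$ and $\psi\in C_0^\infty(\mathcal A)$ with values in $[0,1]$, such that $\chi=1$ on $B_3$ and $\psi=1$ near $\overline{B_4}\setminus B_3$. Let $w,g$ be as in \eqref{g}. The function
\[
h:=g-f(w)=\chi f(\psi u)-f(\chi\psi u)-2X\chi\cdot Xu-u\triangle_X\chi
\]
is supported in $\overline{B_4}\setminus B_3$. Take $\alpha=\frac{1-\gamma}2$, so that $1-\alpha=\alpha+\gamma$. Lemma \ref{reg} with $O=\mathcal A$ and Lemma \ref{norms}(c) give
\[
|h|_\alpha+|\psi w|_{1-\alpha}\le C\|u\|_{L^2(\mathcal A)}.
\]
For small $t>0$ we have $U_tw-w=U_t(\psi w)-\psi w$ on $\supp h$. The right side of \eqref{key} is nonpositive. Hence Lemma \ref{norms}(a) with $\tau=1$ gives
\begin{equation}\label{onesided}
\int f(w)(U_tw-w)\le-\int h\,\big(U_t(\psi w)-\psi w\big)\le Ct\int_{\mathcal A}u^2.
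\end{equation}

Since $u$ is bounded, Lemma \ref{reg} also applies with $O=B_5$, for some larger $\Lambda$. Thus $|w|_{(1+\gamma)/2}<\infty$, and so $\|U_tw-w\|_2^2=O(t^{1+\gamma})=o(t)$. By Taylor's formula, the left side of \eqref{onesided} equals
\[
\int\big(F(U_tw)-F(w)\big)+o(t)=e^{\theta tQ}\int F\big(e^{-\theta t(Q-2)/2}w\big)-\int F(w)+o(t)=t\theta\int\Pi(w)+o(t).
\]
Divide by $t$ and let $t\to0^+$. The claim follows because $\Pi\ge0$ and $w=u$ on $B_2$.
\end{proof}

\subsection{Admissible fields for the rescaled domains}

For $y\in\G$ and $r>0$, let $\Omega_{y,r}=\delta_{1/r}(y^{-1}\cdot\Omega)$. Under $(B1)$ we fix $\rho\in C^3(\R^n)$ with $\Omega=\{\rho>0\}$, $\partial\Omega=\{\rho=0\}$ and $\nabla\rho\ne0$ on $\partial\Omega$. The characteristic points are the boundary points where $X\rho=0$.

\begin{lemma}\label{rates}
There are constants $c,C_1,r_*>0$ such that for $y\in\partial\Omega$ and $0<r\le r_*$, the set $\Omega_{y,r}$ has an admissible field with rate
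\begin{itemize}
\item[(a)] $\theta=cr^{s-1}$, if $\Omega$ is Lipschitz;
\item[(b)] $\theta=c\min\big\{1,\,r^{s-1}(|X\rho(y)|+r^2)^{-1}\big\}$, if $\Omega$ is $C^3$;
\item[(c)] $\theta=c$, if $\Omega$ is $C^3$ and $|X\rho(y)|\ge C_1r$.
\end{itemize}
\end{lemma}

\begin{proof}
In the variable $\zeta=\delta_rz$, the field \eqref{T} becomes $\widetilde T=\theta Z+\sum_ic_ir^{\sigma_i}Y_i$. On $B_{6r}$ we have $Z=O(r)$ and $Y_i=\partial_i+O(r)$ as Euclidean vectors. We must show that forward trajectories of $\widetilde T$ that start in $y^{-1}\cdot\Omega$ do not leave this set while they remain in $B_{6r}$. All estimates below are uniform in $y\in\partial\Omega$.

(a) Near $y$, the set $\Omega$ is a Lipschitz epigraph in the direction of a unit vector $e$. So there is $\eps>0$, independent of $y$, such that a curve in the Euclidean $\eps$-ball about $y$ cannot leave $\Omega$ if its velocity always makes an angle less than $\eps$ with $e$. Let $b\in\R^n$ be the vector sent to $e$ by the differential of $\zeta\mapsto y\cdot\zeta$ at $0$. Then $|b|\le C_0$ for a uniform $C_0$. Take $c_i=C_0^{-1}r^{s-\sigma_i}b_i$. In the variable $y\cdot\zeta$ the field equals $C_0^{-1}r^s(e+O(r))+O(\theta r)$. It has the required direction if $\theta=cr^{s-1}$ and $c,r_*$ are small.

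(b), (c) Put $\rho_y(\zeta)=\rho(y\cdot\zeta)$ and $a_i=\partial_i\rho_y(0)$. Then $\max_i|a_i|\ge c_0>0$, and $a_i=X_i\rho(y)$ for $i\le m$. Taylor's formula gives $\rho_y=P_1+P_2+R$. Here $P_1=\sum_{i\le m}a_i\zeta_i$, the polynomial $P_2$ satisfies $ZP_2=2P_2$, and $|R|+|ZR|\le Cr^3$ on $B_{6r}$. Therefore
\[
Z\rho_y-2\rho_y=-P_1+O(r^3)\qquad\text{on }B_{6r}.
\]
For $T=\theta Z+\operatorname{sgn}(a_i)Y_i$ it follows that
\[
\widetilde T\rho_y\ge r^{\sigma_i}(|a_i|-Cr)-C\theta r\,(|X\rho(y)|+r^2)\qquad\text{on }\{\rho_y=0\}\cap B_{6r}.
\]
If the right side is positive, then $T$ is admissible. For (b), choose $i$ with $|a_i|\ge c_0$. The first term is then at least $c_0r^s/2$. For (c), choose $i\le m$ with $|a_i|\ge|X\rho(y)|/\sqrt m$. If $C_1$ is large, the first term is at least $r|X\rho(y)|/(2\sqrt m)$, and $r^2\le|X\rho(y)|$. In both cases the right side is positive for the stated $\theta$ when $c$ is small.
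\end{proof}

Put
\[
\beta=Q-\frac{q(Q-2)}2>0,\qquad\text{so that}\qquad\beta+\kappa=\frac{Q-2}2.
\]
In Section \ref{S4}, concentration at scale $\mu$ will contribute $\theta\mu^\beta$ to the Pohozaev inequality. The annulus of radius $r$ will contribute, up to an arbitrarily small power of $\mu$,
\[
\mathcal E_\mu(r):=r^{Q-2}+(\mu/r)^{Q-2}.
\]
The next lemma chooses the centre and the radius so that the first quantity dominates.

\begin{lemma}\label{scale}
Assume $(A)$ and either $(B1)$ or $(B2)$. There is $\omega>0$ with the following property. For every $N\ge1$ there are $c_N,\mu_N>0$ such that, for $x\in\G$ and $0<\mu\le\mu_N$, one can find $y\in\G$ and $r_0\in[\mu,\mu^{1/2}]$ satisfying:
\begin{itemize}
\item[(i)] $B(x,\mu)\subset B(y,r_0)$;
\item[(ii)] for each $r\in[r_0,Nr_0]$, the set $\Omega_{y,r}$ has an admissible field whose rate obeys
\begin{equation}\label{gain}
\theta\mu^\beta\ge c_N\,\mu^{-\omega}\mathcal E_\mu(r).
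\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta=\frac\kappa{2(Q-2)}$, so that $\eta<\frac14$ and $\eta\le\frac\kappa2$. Put $r_1=\mu^{1/2+\eta}$. With constants depending on $N$,
\[
\mathcal E_\mu(r)\le C\mu^{\beta+\kappa}\quad\text{if }r\asymp\mu^{1/2},\qquad
\mathcal E_\mu(r)\le C\mu^{\beta+\kappa/2}\quad\text{if }r\asymp r_1.
\]
We take $\mu$ so small that $7Nr_1\le\mu^{1/2}$ and $N\mu^{1/2}\le r_*$. In each of four cases we obtain \eqref{gain} with a positive exponent that does not depend on $N$, and $\omega$ is the least exponent that occurs.

\emph{Case 1: $B(x,6Nr_1)\cap\partial\Omega=\varnothing$.} Take $y=x$, $r_0=r_1$ and $T=Z$. Then $\theta=1$, and the exponent is $\kappa/2$.

In the remaining cases pick $y\in\partial\Omega\cap B(x,6Nr_1)$. Then $B(x,\mu)\subset B(y,7Nr_1)$.

\emph{Case 2: $(B2)$ holds.} Take $r_0=\mu^{1/2}$. By Lemma \ref{rates}(a), the exponent is $\kappa-\frac{s-1}2>0$.

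\emph{Case 3: $(B1)$ holds and $|X\rho(y)|\ge7C_1N^2r_1$.} Take $r_0=7Nr_1$. By Lemma \ref{rates}(c), the exponent is $\kappa/2$.

\emph{Case 4: $(B1)$ holds and $|X\rho(y)|<7C_1N^2r_1$.} Take $r_0=\mu^{1/2}$. Then $|X\rho(y)|+r^2\le C\mu^{1/2+\eta}$, and Lemma \ref{rates}(b) gives
\[
\theta\ge c\min\{1,\mu^{(s-2)/2-\eta}\}.
\]
We claim that $2\kappa\ge s-2$. This is clear for $s\le2$. For $s\ge3$, the first layer has dimension at least $2$ and the layers of degrees $2$ and $s$ are nontrivial. Hence $Q\ge s+4$, and $2\kappa\ge Q-6\ge s-2$ because $q\ge2$. It follows that $\theta\mu^{-\kappa}\ge c\mu^{-\eta}$, so the exponent is $\eta$.
\end{proof}

\section{Uniform bounds for solutions of bounded energy}\label{S4}

We follow the plan of \cite{DS}: find the largest scale $\mu$ of concentration, split the solution into two parts controlled in different Lebesgue spaces, and work on an annulus of radius close to $\mu^{1/2}$. We detect $\mu$ through level sets, which avoids a profile decomposition.

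\begin{lemma}\label{split}
Let $\frac Q{Q-2}<b_1<2^*<b_2<\infty$. There is $\eps_2>0$ with the following property. Suppose that $u$ solves \eqref{Pp}, $\|u\|\le E$, $1\le M_0<M\le\infty$, and
\[
\int_{\{M_0<|u|\le M\}}|u|^{2^*}\le\eps_2.
\]
Then $|u|\le v_1+v_2$ with $\|v_1\|_{b_1}\le CM^{1-2^*/b_1}$ and $\|v_2\|_{b_2}\le C$, where $C$ depends on $E,M_0,b_1,b_2$ but not on $M$. If $M=\infty$ and $b_2>(2^*-1)\frac Q2$, then $\|u\|_\infty\le C$.
\end{lemma}

\begin{proof}
We have $|f_p(u)|\le W|u|+h_1+h_2$, where
\[
W=(1+\lambda)|u|^{2^*-2}\mathbf 1_{\{M_0<|u|\le M\}},\qquad
h_1=(1+\lambda)|u|^{2^*-1}\mathbf 1_{\{|u|>M\}},\qquad
h_2=(1+\lambda)M_0^{2^*-1}.
\]
By H\"older's inequality and Proposition \ref{known}(iii), the positive operator $\mathcal Wv=G(Wv)$ has norm at most $C_b\|W\|_{Q/2}$ on $L^b(\Omega)$ for $\frac Q{Q-2}<b<\infty$. Choose $\eps_2$ so that this norm is at most $\frac12$ for $b=b_1,2^*,b_2$. Iterating the inequality $|u|\le\mathcal W|u|+Gh_1+Gh_2$, we get
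\[
|u|\le v_1+v_2,\qquad v_i=\sum_{j\ge0}\mathcal W^jGh_i.
\]
Clearly $\|v_2\|_{b_2}\le C$. Let $\frac1a=\frac1{b_1}+\frac2Q$. Then $a>1$ and $(2^*-1)a<2^*$, so
\[
\|v_1\|_{b_1}\le C\|h_1\|_a\le C\Big(M^{(2^*-1)a-2^*}\int|u|^{2^*}\Big)^{1/a}\le CM^{1-2^*/b_1}.
\]
If $M=\infty$, then $v_1=0$ and $f_p(u)$ is bounded in $L^{b_2/(2^*-1)}$. The last claim follows from Proposition \ref{known}(iii).
\end{proof}

Taking $M=\infty$ and $M_0$ large, we see that each solution of \eqref{Pp} is bounded.

For an integer $k\ge0$, let $\ell_k=2^{-2k/(Q-2)}$, so that $\ell_k^{-Q}=2^{2^*k}$. Define
\[
e_k(u)=\sup_{x\in\G}\ \ell_k^{-Q}\,\big|\{|u|>2^k\}\cap B(x,\ell_k)\big|.
\]
The next lemma is a level-set form of the refined Sobolev inequality (compare \cite{So}).

\begin{lemma}\label{levels}
Let $u\in H$, $\|u\|\le E$ and $0\le k_0<k_1\le\infty$. If $e_k(u)\le\eps$ for $k_0\le k<k_1$, then
\[
\int_{\{2^{k_0+1}<|u|\le2^{k_1+1}\}}|u|^{2^*}\le C_E\,\eps^{2/Q}.
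\]
\end{lemma}

\begin{proof}
Fix $k\in[k_0,k_1)$ and let $w=\min\{(|u|-2^k)^+,2^k\}$. Cover $\G$ by balls $B(x_i,\ell_k/2)$ such that the balls $B(x_i,\ell_k)$ have bounded overlap. Put
\[
\alpha_i=\ell_k^{-Q}\big|\{|u|>2^{k+1}\}\cap B(x_i,\ell_k/2)\big|.
\]
Then $\alpha_i\le\eps$ and $\alpha_i\le\int_{B(x_i,\ell_k/2)}w^{2^*}$. The Sobolev inequality, applied to $w$ times a cut-off function, gives
\[
\alpha_i\le\eps^{2/Q}\alpha_i^{2/2^*}\le C\eps^{2/Q}\int_{B(x_i,\ell_k)}\big(|Xw|^2+\ell_k^{-2}w^2\big).
\]
Summing over $i$, we obtain
\[
\int_{\{2^{k+1}<|u|\le2^{k+2}\}}|u|^{2^*}\le C\eps^{2/Q}\Big(\int_{\{2^k<|u|<2^{k+1}\}}|Xu|^2+2^{2^*k}\big|\{|u|>2^k\}\big|\Big).
\]
Now sum over $k$ and use $\sum_k2^{2^*k}|\{|u|>2^k\}|\le C\|u\|_{2^*}^{2^*}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that $u_j$ solves \eqref{Pp} with $p=p_j$, that $\|u_j\|\le E$, and that $\|u_j\|_\infty\to\infty$. Along a subsequence, $u_j\to u_0$ almost everywhere, with $u_0\in H$.

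\medskip\noindent\textbf{Step 1.} \emph{The scale of concentration.}
Let $\omega$ be given by Lemma \ref{scale}. Define $b_1,b_2$ by
\[
Q/b_1=Q-2-\nu,\qquad Q/b_2=\nu,
\]
where $0<\nu<\omega/2$ is so small that $\frac Q{Q-2}<b_1<2^*<b_2$ and $b_2>(2^*-1)\frac Q2$. Fix $\eps>0$ with $C_E\eps^{2/Q}\le\eps_2$. Since $u_0\in L^{2^*}$, there is $k_0\ge0$ such that $2^{2^*k}|\{|u_0|\ge2^k\}|<\eps$ for all $k\ge k_0$. As $\Omega$ has finite measure,
\begin{equation}\label{fixedk}
\limsup_{j\to\infty}e_k(u_j)<\eps\qquad\text{for each fixed }k\ge k_0.
\end{equation}
Let $k_j$ be the least $k\ge k_0$ with $e_k(u_j)>\eps$. It exists for large $j$, since otherwise Lemmas \ref{levels} and \ref{split} would bound $\|u_j\|_\infty$ along a subsequence. By \eqref{fixedk}, $k_j\to\infty$.

From now on write $u=u_j$, $p=p_j$ and $\mu=\ell_{k_j}$, so that $\mu\to0$. All constants are independent of $j$. Since $e_{k_j}(u)>\eps$, there is $x\in\G$ with
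\begin{equation}\label{mass}
\int_{B(x,\mu)}|u|^q\ge\eps\,\mu^Q\,2^{qk_j}=\eps\mu^\beta.
\end{equation}
By Lemma \ref{levels}, we can apply Lemma \ref{split} with $M_0=2^{k_0+1}$ and $M=2^{k_j}=\mu^{-(Q-2)/2}$. This gives
\begin{equation}\label{v12}
|u|\le v_1+v_2,\qquad\|v_1\|_{b_1}\le C\mu^{\frac{Q-2}2-\nu},\qquad\|v_2\|_{b_2}\le C.
\end{equation}

\noindent\textbf{Step 2.} \emph{An annulus with small energy.}
Fix an integer $J\ge\eps_1^{-1}\sup_j\|u_j\|_{2^*}^{2^*}$. Let $y,r_0$ be given by Lemma \ref{scale} with $N=6^J$. The sets $B(y,6r)\setminus B(y,r)$ with $r=6^ir_0$, $0\le i\le J$, are disjoint. So for one of these radii,
\[
\int_{B(y,6r)\setminus B(y,r)}|u|^{2^*}\le\eps_1.
\]
Let $\mathcal A_r=B(y,5r)\setminus\overline{B(y,2r)}$. Lemma \ref{epsreg}, applied with radius $r/4$ at the points of $\mathcal A_r$, gives
\[
\|u\|_{L^\infty(\mathcal A_r)}\le Cr^{-Q}\int_{B(y,6r)}|u|.
\]
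We estimate the right side by H\"older's inequality in two ways. The bound in $L^{2^*}$ yields $\|u\|_{L^\infty(\mathcal A_r)}\le Cr^{-(Q-2)/2}$. Hence, by \eqref{growth},
\begin{equation}\label{Lam}
r^2|f_p'(t)|\le C\qquad\text{for }|t|\le\|u\|_{L^\infty(\mathcal A_r)}.
\end{equation}
On the other hand, \eqref{v12} and $\mu\le r\le1$ yield
\[
\|u\|_{L^\infty(\mathcal A_r)}\le C\big(r^{2-Q+\nu}\mu^{\frac{Q-2}2-\nu}+r^{-\nu}\big)\le C\mu^{-\nu}\big(r^{2-Q}\mu^{\frac{Q-2}2}+1\big).
\]
Therefore
\begin{equation}\label{neck}
r^{-2}\int_{\mathcal A_r}u^2\le C\mu^{-2\nu}\mathcal E_\mu(r).
\end{equation}

\noindent\textbf{Step 3.} \emph{The contradiction.}
The bounded function $z\mapsto u(y\cdot\delta_rz)$ solves the Dirichlet problem on $\Omega_{y,r}$ with nonlinearity $f=r^2f_p$. For this $f$,
\[
\Pi(t)=r^2\Big[\frac{\lambda\beta}q|t|^q+\Big(\frac Qp-\frac Q{2^*}\Big)|t|^p\Big]\ge\frac{\lambda\beta}q\,r^2|t|^q.
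\]
By \eqref{Lam}, Proposition \ref{poho} applies with the admissible field of Lemma \ref{scale} and with $\Lambda$ independent of $j$. Scaling back and using \eqref{gain}, \eqref{mass} and \eqref{neck}, we find
\[
c\mu^{-\omega}\mathcal E_\mu(r)\le\eps\theta\mu^\beta\le\theta\int_{B(y,2r)}|u|^q\le Cr^{-2}\int_{\mathcal A_r}u^2\le C\mu^{-2\nu}\mathcal E_\mu(r).
\]
This is impossible as $\mu\to0$, because $2\nu<\omega$. The $L^\infty$ bound is proved.

Finally, any sequence of solutions as in the theorem has a subsequence with $p_j\to p$ and $u_j\to u$ almost everywhere. By the uniform bound, $f_{p_j}(u_j)\to f_p(u)$ in $L^2$. Hence $u_j=Gf_{p_j}(u_j)\to Gf_p(u)$ in $H$, and $u$ solves \eqref{Pp}.
\end{proof}

\section{Sign-changing critical points with large augmented Morse index}\label{S5}

In this section $p\in[p_0,2^*)$ is fixed. We need an analogue of the index estimate in \cite[Section 4]{CCLL} that allows the term $\lambda|u|^{q-2}u$ for every $\lambda>0$ and an arbitrary finite-dimensional test space. We give a direct proof. It uses local retractions in the manner of Lazer--Solimini \cite{LaS}, but no perturbation of the functional.

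We write $\gen$ for the Krasnoselskii genus and use its standard properties \cite[Chapter II.5]{St}. It is subadditive and does not decrease under odd continuous maps. The boundary of a bounded symmetric open neighbourhood of $0$ in $\R^k$ has genus $k$.

\subsection{Invariant sets}

The gradient of $I_p$ is $\mathrm{id}-K$, where $K(u)=Gf_p(u)$ is odd and $C^1$, and $K'(u)$ is compact and self-adjoint. Since $F_p$ is convex, $\int F_p(v)\ge\int F_p(u)+(K(u),v-u)$. Taking $v=K(u)$ gives the usual descent inequality for a difference of convex functionals:
\begin{equation}\label{descent}
I_p(K(u))\le I_p(u)-\tfrac12\|I_p'(u)\|^2.
\end{equation}
Fix $\varrho>0$ such that $I_p(u)>-1$ whenever $\|u\|_p\le\varrho$. The next lemma uses neighbourhoods of the cones as in \cite{BLW}. Part (iii) is taken from \cite[Lemma 3.9]{CCLL}.

\begin{lemma}\label{cones}
There is a symmetric open set $P\subset H$, possibly empty, such that:
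\begin{itemize}
\item[(i)] $K(\overline P)\subset P$;
\item[(ii)] every nonzero critical point of $I_p$ outside $P$ changes sign;
\item[(iii)] $\gen(\overline P\cap\{\|u\|_p=\varrho\})\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $q=2$ and $\lambda\ge\lambda_1$. Since $\Omega$ is connected, the strong maximum principle \cite{Bo} gives a first eigenfunction $\varphi_1>0$. Every solution satisfies
\begin{equation}\label{phi1}
(\lambda_1-\lambda)\int u\varphi_1=\int|u|^{p-2}u\,\varphi_1.
\end{equation}
So all nonzero solutions change sign, and we take $P=\varnothing$.

Suppose now that $q>2$ or $\lambda<\lambda_1$. Let $\mathcal C=\{u\in H:u\ge0\}$ and $d_\pm(u)=\dist(u,\pm\mathcal C)$. Let $\Gamma_b$ be the norm of the embedding $H\hookrightarrow L^b$, so that $\Gamma_2^2=1/\lambda_1$. Since $|u^-|\le|u-v|$ for $v\in\mathcal C$, we have $\|u^-\|_b\le\Gamma_bd_+(u)$. Moreover $K(u)=K(u^+)+K(u^-)$ and $K(u^+)\in\mathcal C$. Hence
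\[
d_+(K(u))\le\|K(u^-)\|\le\lambda\Gamma_q^q\,d_+(u)^{q-1}+\Gamma_p^p\,d_+(u)^{p-1},
\]
and likewise for $d_-$. For small $a>0$, the set $P=\{d_+<a\}\cup\{d_-<a\}$ therefore satisfies (i) and (ii). We also require $2\Gamma_pa<\varrho$. If $u\in\overline P$ and $d_+(u)=d_-(u)$, then $\|u\|_p\le2\Gamma_pa<\varrho$. So the odd function $d_+-d_-$ has no zero on the set in (iii).
\end{proof}

\subsection{The lower bound for the index}

\begin{proposition}\label{index}
Let $k\ge1$, and let $\mathcal Y\subset H$ be a subspace of dimension $k+2$. Then $I_p$ has a critical point $u\notin P$ with $I_p(u)\le\sup_{\mathcal Y}I_p$ and $m^*(u)\ge k$.
\end{proposition}

\begin{proof}
Since $I_p\to-\infty$ at infinity in $\mathcal Y$, the number $b=\sup_{\mathcal Y}I_p$ is finite. Let $\mathcal Z$ be the set of critical points $z\notin P$ with $I_p(z)\le b$. It is compact by the Palais--Smale condition. It is disjoint from $\overline P$ by Lemma \ref{cones}(i), because critical points are fixed by $K$. Suppose that $m^*(z)\le k-1$ for all $z\in\mathcal Z$.

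Call a subset of $H$ \emph{thin} if its $k$-dimensional Hausdorff measure is zero. Countable unions of thin sets are thin. As $H$ is separable, so are their images under locally Lipschitz maps.

\medskip\noindent\textbf{Step 1.} For $z\in\mathcal Z$ we construct an odd locally Lipschitz map $R_z:H\to H$ with three properties: $I_p\circ R_z\le I_p$; the map fixes all points of $P$ and all critical points; and it sends an open neighbourhood $O_z$ of $z$ into a thin set.

Split $H=H_-\oplus H_+$ orthogonally, where $H_-$ is spanned by the eigenvectors of $I_p''(z)$ with nonpositive eigenvalues. Then $\dim H_-\le k-1$, and $I_p''(z)$ is coercive on $H_+$. Write $u=z+v+w$ with $v\in H_-$ and $w\in H_+$. Choose $\eps>0$ so small that the box $\mathcal B=\{\|v\|<\eps,\ \|w\|<\eps\}$ misses $P$, and $I_p''(u)$ is positive definite on $H_+$ for $u\in\mathcal B$. If $z\ne0$, we also require $\mathcal B\cap(-\mathcal B)=\varnothing$.

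The function $w\mapsto I_p(z+v+w)$ is strictly convex on $\{\|w\|<\eps\}$. By the implicit function theorem there is $\eps'\in(0,\eps)$ such that, for $\|v\|<\eps'$, it has a critical point $h(v)$ in this ball, with $h$ of class $C^1$. This is its only critical point and its minimizer. Let $\chi(u)\in[0,1]$ be a Lipschitz function of $\|u-z\|$ that equals $1$ near $z$ and vanishes for $\|u-z\|\ge\eps'/2$. Put
\[
R_z(u)=u+\chi(u)\,(h(v)-w)\qquad\text{for }\|u-z\|<\eps'.
\]
Extend $R_z$ by oddness to the corresponding ball about $-z$, and by the identity elsewhere. If $z=0$, then $h$ is odd by uniqueness, so the formula is already odd. Convexity gives $I_p\circ R_z\le I_p$. A critical point with $\|u-z\|<\eps'$ has $w=h(v)$ and is fixed. A neighbourhood of $z$ is mapped into the thin set $\{z+v+h(v):\|v\|<\eps'\}$.

\medskip\noindent\textbf{Step 2.} Cover $\mathcal Z$ by $O_{z_1},\dots,O_{z_l}$, and set
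\[
R=R_{z_l}\circ\dots\circ R_{z_1},\qquad O=\bigcup_{i=1}^l(R_{z_{i-1}}\circ\dots\circ R_{z_1})^{-1}(O_{z_i}),\qquad\Theta=K\circ R.
\]
An empty composition is the identity. The set $O$ is open and contains $\mathcal Z$, and $R(O)$ is thin. Hence $\Sigma=\bigcup_{j\ge1}\Theta^j(O)$ is thin. The map $\Theta$ is odd and does not increase $I_p$. It maps the open set $\mathcal D=P\cup\{I_p<-1\}$ into itself.

We claim that if $I_p(u)\le b$, then some iterate $u_j=\Theta^j(u)$ lies in $O\cup\mathcal D$. If not, \eqref{descent} gives
\[
-1\le I_p(u_{j+1})\le I_p(R(u_j))-\tfrac12\|I_p'(R(u_j))\|^2,\qquad I_p(R(u_j))\le I_p(u_j)\le b.
\]
So $R(u_j)$ is a Palais--Smale sequence, and a subsequence converges to a critical point $z$ with $I_p(z)\le b$. Along it, $u_{j+1}=K(R(u_j))\to K(z)=z$. But $z$ belongs to the open set $O\cup P$, which contains no $u_{j+1}$. This proves the claim.

\medskip\noindent\textbf{Step 3.} Let $B_{\mathcal Y}$ be a closed ball of $\mathcal Y$ centred at $0$, so large that $I_p<-1$ on its boundary. The open sets $(\Theta^j)^{-1}(O\cup\mathcal D)$ cover the compact set $B_{\mathcal Y}$. So for large $j$, the odd continuous map $\phi=\Theta^j$ satisfies $\phi(B_{\mathcal Y})\subset\Sigma\cup\mathcal D$.

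We have $\phi(0)=0$. On $\partial B_{\mathcal Y}$ we have $I_p\circ\phi<-1$, and hence $\|\phi\|_p>\varrho$. Thus $\{y\in B_{\mathcal Y}:\|\phi(y)\|_p<\varrho\}$ is a bounded symmetric open neighbourhood of $0$ in $\mathcal Y$. Let $\mathcal S$ be the image of its boundary under $\phi$. Then $\mathcal S$ is compact and symmetric, lies in $\{\|u\|_p=\varrho\}$, and has genus at least $k+2$. Since $I_p>-1$ on $\mathcal S$, the compact symmetric set $\mathcal S'=\mathcal S\setminus P$ lies in $\Sigma$ and is thin. By Lemma \ref{cones}(iii), $\gen(\mathcal S')\ge k+1$.

On the other hand, by compactness there is a bounded linear map $\pi:H\to\R^{n'}$, for some $n'\ge k$, with $0\notin\pi(\mathcal S')$. If $n'>k$, the radial projection of $\pi(\mathcal S')$ to the sphere $\mathbb S^{n'-1}$ has zero $k$-dimensional measure. It therefore omits a pair of points $\pm e$. Composing $\pi$ with the projection along $e$ lowers $n'$ by one and preserves $0\notin\pi(\mathcal S')$. Repeating this, we reach an odd continuous map $\mathcal S'\to\R^k\setminus\{0\}$. So $\gen(\mathcal S')\le k$, a contradiction.
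\end{proof}

\section{Proofs of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{S6}

We first convert the index estimate into an energy estimate that is uniform in $p$.

\begin{proposition}\label{lower}
There is $C_*\ge1$ such that $m^*(u)\le C_*(1+I_p(u))$ for every $p\in[p_0,2^*]$ and every critical point $u$ of $I_p$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{CLR} to the bounded potential $V=f_p'(u)$. The inequality $p\le2^*$ is equivalent to $(p-2)\frac Q2\le p$. By \eqref{growth} and \eqref{energy},
\[
m^*(u)\le C\int_\Omega\big(1+|u|^{(p-2)Q/2}\big)\le C(1+\|u\|_p^p)\le C_*(1+I_p(u)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
It suffices to treat $k\ge2C_*$, since the finitely many smaller values can be covered by repeating one solution and enlarging $C$.

Fix $\varphi\in C_0^\infty(B_1)\setminus\{0\}$. Choose $k+2$ disjoint balls $B(x_i,r)\subset\Omega$, and let $\mathcal Y$ be spanned by the functions $r^{-(Q-2)/2}\varphi(\delta_{1/r}(x_i^{-1}\cdot x))$. Their supports are disjoint, so
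\[
\sup_{\mathcal Y}I_p\le(k+2)\max_{t\ge0}\Big(\frac{t^2}2\|X\varphi\|_2^2-\frac{t^p}p\,r^{Q-p(Q-2)/2}\|\varphi\|_p^p\Big).
\]
As $p\to2^*$, the right side tends to $(k+2)c_\varphi$, where $c_\varphi=\frac1Q(\|X\varphi\|_2/\|\varphi\|_{2^*})^Q$.

Let $p_j\uparrow2^*$. Propositions \ref{index} and \ref{lower} give critical points $v_j$ of $I_{p_j}$ with
\[
m^*(v_j)\ge k,\qquad\frac k{2C_*}\le I_{p_j}(v_j)\le(k+2)c_\varphi+o(1).
\]
They are nonzero, so they change sign by Lemma \ref{cones}(ii). They are bounded in $H$ by \eqref{energy}. By Theorem \ref{thm3} they are uniformly bounded, and a subsequence converges in $H$ and almost everywhere to a bounded function $u_k$. By dominated convergence, $u_k$ solves \eqref{P} and
\[
\frac k{2C_*}\le I(u_k)\le3c_\varphi k.
\]

Next, $f_{p_j}'(v_j)\to f_{2^*}'(u_k)$ in $L^{Q/2}$, so $I_{p_j}''(v_j)\to I''(u_k)$ in operator norm. The operator $I''(u_k)$ is a compact perturbation of the identity, so it is coercive on a subspace of codimension $m^*(u_k)$. The same then holds for $I_{p_j}''(v_j)$ when $j$ is large. Thus $k\le m^*(v_j)\le m^*(u_k)$.

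It remains to show that $u_k$ changes sign. If $q=2$ and $\lambda\ge\lambda_1$, this follows from \eqref{phi1}, which also holds for $p=2^*$. Otherwise, testing the equation with $v_j^\pm\ne0$ gives
\[
\|v_j^\pm\|^2=\int f_{p_j}(v_j)v_j^\pm\le\lambda\Gamma_q^q\|v_j^\pm\|^q+C\|v_j^\pm\|^{p_j}.
\]
Here either $q>2$, or $q=2$ and $\lambda\Gamma_2^2<1$. Hence $\|v_j^\pm\|\ge c>0$. By dominated convergence, $\int f_{2^*}(u_k)u_k^\pm\ge c^2$, so $u_k^\pm\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $q=2$ we have $2\kappa=Q-6$. Thus $(A)$ means $Q\ge7$, and the inequality in $(B2)$ means $Q>s+5$. The result follows from Theorem \ref{thm2}.
\end{proof}

\section{Two examples}\label{S7}

\begin{example}
On the Heisenberg group $\HH^N$ we have $s=2$, $Q=2N+2$, $2^*=2+\frac2N$ and $\kappa=Nq-N-2$. For $N\ge3$, Theorem \ref{thm2} applies to every $q\in[2,2^*)$ on every bounded Lipschitz domain. On $\HH^2$ it applies for $2<q<3$ on $C^3$ domains, and for $\frac94<q<3$ on Lipschitz domains. On $\HH^1$ the corresponding ranges are $3<q<4$ and $\frac72<q<4$.
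\end{example}

\begin{example}
Let $\G$ be the Engel group, with dilations $\delta_r(x)=(rx_1,rx_2,r^2x_3,r^3x_4)$. Then $s=3$, $Q=7$ and $2^*=\frac{14}5$. For $q=2$ we have $2\kappa=1=s-2$. So $(B2)$ fails, and the inequality used in Case 4 of Lemma \ref{scale} is an equality.

Let $\Omega$ be a smooth bounded domain that agrees near the origin with $\{x_4+x_1^2-x_2^2>0\}$. The origin is a characteristic point. On any fixed bounded set, for small $r$,
\[
\Omega_{0,r}=\{rx_4+x_1^2-x_2^2>0\}.
\]
The limit as $r\to0$ is $\{|x_1|>|x_2|\}$. It consists of two wedges with a common edge, and its boundary is not locally a graph. Theorem \ref{thm1} needs no information about solutions on this limit set. It shows that
\[
-\triangle_Xu=\lambda u+|u|^{4/5}u,\qquad u\in H^1_{X,0}(\Omega),
\]
has infinitely many sign-changing solutions for every $\lambda>0$.
\end{example}

\end{document}
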